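\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[K-theoretic invariants and CM fields]{On K-theoretic invariants of semigroup C*-algebras attached to CM fields}
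\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for large classes of CM fields, the semigroup C*-algebra of the $ax+b$-semigroup over the ring of integers determines the field among all number fields. No commutative subalgebra has to be specified. The result covers all but finitely many CM fields of any given degree $n\equiv 2 \bmod 4$, and all CM fields of odd discriminant and sufficiently large degree. The main tool is the reconstruction of algebraic Hecke characters from the K-theory of the minimal primitive ideals. Under a condition on the units, we obtain a unique field isomorphism from every isomorphism of C*-algebras.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

This paper is about the isomorphism problem for the semigroup C*-algebras of $ax+b$-semigroups over rings of algebraic integers. These algebras were introduced in \cite{CDL}. Their K-groups were determined in \cite{CEL1} and their primitive ideals in \cite{EL}.

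Li showed in \cite{Li1} that the C*-algebra remembers the Dedekind zeta function once the number of roots of unity is known. Bruce and Li removed this assumption and obtained further information on class fields \cite{BL1}. More can be said if the canonical commutative subalgebra is given as well: the pair determines the class group \cite{Li2}, and in fact the field \cite{BL2}. For the Bost--Connes algebra \cite{KT} and for the crossed product of the finite adeles by the multiplicative group \cite{BT}, no subalgebra is needed to recover the field. At the other extreme, the ring C*-algebras of all number fields are isomorphic \cite{LL}.

In the present paper, we recover the field from the semigroup C*-algebra alone, for large classes of CM fields. These classes contain infinitely many fields which are not determined by their zeta functions (see \S\ref{sec:DS}).

To state the results, let $K$ be a number field with ring of integers $R$, and put $R^\times=R\setminus\{0\}$. Write $A_K=C^*(R\rtimes R^\times)$ for the C*-algebra generated by the left regular representation of $R\rtimes R^\times$. Let $d_K$ be the absolute value of the discriminant and $w_K$ the number of roots of unity in $K$. Recall that $K$ is a CM field if it is a totally imaginary quadratic extension of a totally real field $K_+$. Our main result is the following.

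\begin{theorem}\label{main}
There are an absolute constant $n_0$ and constants $D(n)$ with the following property. Let $K$ be a CM field of degree $n$ which satisfies at least one of these conditions:
\begin{enumerate}
\item[(a)] $n>2w_K$, and $K_+$ has no unit of norm $-1$;
\item[(b)] $d_K$ is odd and $n\ge n_0$;
\item[(c)] $K$ is generated by CM subfields $F$ such that $d_F>D(n)$ and $F$ has no CM subfield of index two.
\end{enumerate}
If $L$ is any number field such that $A_K$ and $A_L$ are stably isomorphic, then $K\cong L$.
\end{theorem}

Condition (c) holds if all CM subfields of $K$ have discriminant larger than $D(n)$, see Remark~\ref{rem:gen}. For $n\equiv2\bmod 4$ it holds as soon as $d_K>D(n)$. So in each such degree, at most finitely many CM fields are not determined by their C*-algebras. Using (b), there are at most finitely many exceptions of odd discriminant in all these degrees together.

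Behind Theorem~\ref{main} is a statement about arbitrary number fields. Let $\Sigma_K$ be the set of embeddings $K\to\C$. For $\Phi\subseteq\Sigma_K$ put $b^\Phi=\prod_{\sigma\in\Phi}\sigma(b)$, and let
\[
 \cT_K=\{\Phi\subseteq\Sigma_K:\ \Phi\neq\emptyset,\ \Phi\ne\Sigma_K,\ u^\Phi=1\text{ for all units }u\in R^*\}.
\]
Let $\cH_K$ be the set of homomorphisms $\chi$ from the group of fractional ideals to $\C^\times$ of one of the following two kinds. Either $\chi(bR)=|N(b)|$ for all $b\in K^\times$, and we say that $\chi$ has weight two and type $\Sigma_K$. Or there is $\Phi\in\cT_K$ with $\chi(bR)=b^\Phi$ for all $b\in K^\times$, and we say that $\chi$ has weight one and type $\Phi$. These are algebraic Hecke characters. Call two embeddings equivalent if they belong to the same members of $\cT_K$. This relation is Galois invariant, so its classes are the fibres of restriction to a subfield $K^\flat\subseteq K$.

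The minimal nonzero primitive ideals $I_\fp$ of $A_K$ are indexed by the nonzero prime ideals $\fp$ of $R$, see \cite{EL} and \cite[Theorem~4.1]{Li1}. Hence a stable isomorphism between $A_K$ and $A_L$ induces a bijection $\fp\mapsto\fp'$ from the primes of $K$ to those of $L$.

\begin{theorem}\label{Hecke}
Let $K$ and $L$ be number fields, and let $\fp\mapsto\fp'$ be induced by a stable isomorphism between $A_K$ and $A_L$.
\begin{enumerate}
\item[(i)] There is a Galois equivariant, weight preserving bijection $\cH_K\to\cH_L$, $\chi\mapsto\chi'$, such that $N(\fp')=N(\fp)$ and $\chi'(\fp')=\chi(\fp)$ for all $\fp$ outside a set of density zero. The Hecke L-functions of $\chi$ and $\chi'$ coincide.
\item[(ii)] There is a unique isomorphism $\tau:K^\flat\to L^\flat$ such that $\tau(\fp\cap K^\flat)=\fp'\cap L^\flat$ for all $\fp$ outside a set of density zero.
\end{enumerate}
If $K$ is a CM field satisfying condition {\rm(a)}, then $K^\flat=K$ and $L^\flat=L$.
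\end{theorem}

Thus in case (a) we get an analogue of the Neukirch--Uchida theorem. In particular, $\Aut(K)$ is the quotient of $\Aut(A_K)$ by the group of automorphisms which fix $I_\fp$ for a set of primes of density one.

The idea of studying the ideals $I_\fp$ in K-theory is from \cite{Li1}, and the operators $T_\fp$ below extend the operators $M_\fp$ of \cite{Li2}. That paper works with the image of the K-theory of the commutative subalgebra. The characters of weight one come from a different part of K-theory, namely from the middle cohomology of the torus dual to $R$. Lemma~\ref{support} is in the spirit of the support problem \cite{CS}. Comparing fields through induced characters goes back to \cite{CdSLMS} and its predecessors, and the use of the product formula in case (b) follows Amoroso and Dvornicich \cite{AD}.

We do not settle the problem for all CM fields. The constant $D(n)$ is ineffective, and we do not know whether any CM field actually fails to be determined by its semigroup C*-algebra.

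\section{K-theoretic invariants for semigroup C*-algebras and their minimal primitive ideals}\label{sec:K}

Fix a number field $K$ and write $A=A_K$, $\Sigma=\Sigma_K$, $w=w_K$. Let $\mu$ be the group of roots of unity in $K$, and $Cl_K(2)$ the ray class group modulo $2R$.

Let $\Phi\in\cT_K$. By Dirichlet's unit theorem, $|\Phi\cap\{\sigma,\bar\sigma\}|/|\{\sigma,\bar\sigma\}|$ does not depend on $\sigma$, so it equals $1/2$. Hence $K$ has no real place, and $\Sigma$ is the disjoint union of $\Phi$ and $\bar\Phi$. The sets $\cT_K$ and $\cH_K$ are finite and Galois stable, and every $\Phi\in\cT_K$ is the type of some $\chi\in\cH_K$. The characters in $\cH_K$ take values in a number field. If $\chi$ has weight $k$, then $\chi(\fp)$ is an algebraic integer all of whose conjugates have absolute value $N(\fp)^{k/2}$. This follows by raising $\fp$ to a principal power.

The goal of this section is the following description of $M=K_0(A)\oplus K_1(A)$.

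\begin{proposition}\label{Ktheory}
The group $M$ is finitely generated. It carries endomorphisms $T_\fb$, for nonzero ideals $\fb\subseteq R$, which are multiplicative in $\fb$ and have these properties.
\begin{enumerate}
\item[(i)] The image of $K_*(I_\fp)$ in $M$ is $(1-T_\fp)M$.
\item[(ii)] There is an invariant decomposition $M\otimes\Q=V^f\oplus V^\infty$ with $V^\infty\otimes\C=\bigoplus_{\chi\in\cH_K}V_\chi$, where $V_\chi\neq0$ and $T_\fb$ acts on $V_\chi$ by $\chi(\fb)$.
\item[(iii)] On ideals prime to $w$, the map $\fb\mapsto T_\fb|_{V^f}$ induces a representation of the ray class group modulo $w\infty$. The projection onto $Cl_K(2)$ factors through the image $C_K$ of this representation.
\end{enumerate}
\end{proposition}

We begin with the construction of $T_\fb$. Let $\Omega(K)$ be the space of cosets $\mathbf b+\mathbf a\hat R$ in the finite adele ring of $K$. A point $\omega$ of $\Omega(K)$ is thus a product of balls $\omega_\fq\subseteq K_\fq$, possibly of radius zero. For $x\in K$ and a fractional ideal $\fa$, let $e_{x+\fa}$ be the characteristic function of $\{\omega:\omega\subseteq x+\fa\hat R\}$. These projections span a dense subspace of $C_0(\Omega(K))$. By \cite[\S5]{CDL}, $A$ is the full corner $e_RBe_R$ of
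\[
 B=C_0(\Omega(K))\rtimes(K\rtimes K^\times).
\]
So we can identify $M$ with $K_*(B)$. The ideal of $B$ corresponding to $I_\fp$ is generated by $e_R-\sum_{r\in R/\fp}e_{r+\fp}$.

We use the following theorem from \cite{CEL1,CEL2}. Let a countable amenable group $G$ act on a commutative C*-algebra $D$. Suppose that $D$ is the closed span of a countable $G$-invariant family of linearly independent projections $p_i$, such that each $p_ip_j$ is zero or belongs to the family. Let $G_i$ be the stabilizer of $p_i$. Then the homomorphisms $u_g\mapsto p_iu_g$ induce an isomorphism
\begin{equation}\label{CEL}
 \bigoplus_{[i]}K_*(C^*(G_i))\cong K_*(D\rtimes G),
\end{equation}
where $[i]$ runs through the orbits.

The stabilizer of $e_\fa$ is $\Gamma_\fa=\fa\rtimes R^*$. Let $\kappa_\fa:K_*(C^*(\Gamma_\fa))\to M$ be induced by $u_g\mapsto e_\fa u_g$. By \eqref{CEL}, $M$ is the direct sum of the groups $K_*(C^*(\Gamma_\fa))$, where $\fa$ runs through representatives of the class group. For an integral ideal $\fb$, the subgroup $\Gamma_{\fb\fa}$ has finite index in $\Gamma_\fa$. Viewing $C^*(\Gamma_\fa)$ as a Hilbert module over $C^*(\Gamma_{\fb\fa})$ gives the transfer $\tr:K_*(C^*(\Gamma_\fa))\to K_*(C^*(\Gamma_{\fb\fa}))$. We define
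\[
 T_\fb\circ\kappa_\fa=\kappa_{\fb\fa}\circ\tr .
\]
Conjugation by $a\in K^\times$ identifies $\Gamma_\fa$ with $\Gamma_{a\fa}$, turns $\kappa_\fa$ into $\kappa_{a\fa}$ and commutes with transfers. So $T_\fb$ is well defined. It is multiplicative in $\fb$ because transfers are transitive.

\begin{lemma}\label{image}
The image of $K_*(I_\fp)$ in $M$ is $(1-T_\fp)M$.
\end{lemma}

\begin{proof}
Put $f_{x+\fa}=e_{x+\fa}-\sum_{r\in\fa/\fp\fa}e_{x+r+\fp\fa}$. This is the characteristic function of the set of those $\omega\subseteq x+\fa\hat R$ for which $\omega_\fp$ is the whole ball $x+\fa R_\fp$. Hence $e_{y+\fb}f_{x+\fa}$ and $f_{y+\fb}f_{x+\fa}$ are zero or equal to $f_{(x+\fa)\cap(y+\fb)}$. The $f_{x+\fa}$ are linearly independent: given a relation, evaluate it at $x+\fa\hat R$ for a maximal coset $x+\fa$ occurring in it. So their closed span $D_\fp$ is an invariant ideal of $C_0(\Omega(K))$ to which \eqref{CEL} applies, with the same orbits and stabilizers as before.

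Choosing $a\in K^\times$ with $\fa\subseteq aR$ and $v_\fp(a)=v_\fp(\fa)$, we see that $f_{x+\fa}$ is dominated by the translate $f_{x+aR}$ of $f_R$. Therefore $D_\fp\rtimes(K\rtimes K^\times)$ is the ideal corresponding to $I_\fp$. The image of its K-theory in $M$ is generated by the images of the maps induced by $C^*(\Gamma_\fa)\to B$, $u_g\mapsto f_\fa u_g$.

The homomorphism $u_g\mapsto e_\fa u_g$ is the orthogonal sum of $u_g\mapsto f_\fa u_g$ and $u_g\mapsto\sum_re_{r+\fp\fa}u_g$. The last map factors through $C(\Gamma_\fa/\Gamma_{\fp\fa})\rtimes\Gamma_\fa$, which is a matrix algebra over its corner $C^*(\Gamma_{\fp\fa})$. Thus it induces $\kappa_{\fp\fa}\circ\tr$, and $u_g\mapsto f_\fa u_g$ induces $(1-T_\fp)\circ\kappa_\fa$.
\end{proof}

Next we compute $T_{bR}$ for $b\in R^\times$. This operator preserves each summand $K_*(C^*(\Gamma_\fa))$. Write $R^*=\mu\times U$ with $U\cong\Z^r$. Let $\hat\fa$ be the torus dual to $\fa$, and consider the compact $\mu$-manifold $Y=\hat\fa\times_U\R^r$. Multiplication by $b$ induces a covering $[b]:Y\to Y$ of degree $|N(b)|$. For $\zeta\in\mu$, let $Y^\zeta$ be the fixed point set.

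\begin{lemma}\label{sectors}
The group $K_*(C^*(\Gamma_\fa))$ is finitely generated, and
\[
 K_*(C^*(\Gamma_\fa))\otimes\C\cong\bigoplus_{\Phi}W_\Phi\ \oplus\bigoplus_{1\ne\zeta\in\mu}H^*(Y^\zeta,\C)^\mu .
\]
Here $\Phi$ runs through all subsets of $\Sigma$ with $u^\Phi=1$ for all $u\in R^*$, and $W_\Phi\neq0$. The operator $T_{bR}$ acts on $W_\Phi$ by $|N(b)|/b^\Phi$, and on $H^*(Y^\zeta,\C)^\mu$ by the direct image under $[b]$.
\end{lemma}

\begin{proof}
We have $C^*(\Gamma_\fa)=(C(\hat\fa)\rtimes\mu)\rtimes U$. The Thom isomorphism \cite{Con} identifies the K-theory of a crossed product by $\Z^r$ with that of the mapping torus, up to a shift in degree. This gives $K_*(C^*(\Gamma_\fa))\cong K^{*+r}_\mu(Y)$, which is finitely generated. The identification is natural for equivariant homomorphisms and Morita equivalences. The transfer comes from $C(\hat\fa)$, viewed as an equivariant Hilbert module over $C(\widehat{b\fa})$. So $T_{bR}$ becomes the direct image $[b]_!$ of equivariant vector bundles.

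The equivariant Chern character gives $K^*_\mu(Y)\otimes\C\cong\bigoplus_{\zeta\in\mu}H^*(Y^\zeta,\C)^\mu$, see \cite{AS}. Only the $\zeta$-fixed points in a fibre of $[b]$ contribute to the trace of $\zeta$ on a direct image. Hence $[b]_!$ acts on the component of $\zeta$ by summation over the fibres of $Y^\zeta\to Y^\zeta$.

It remains to treat $\zeta=1$. The translation invariant forms on $\hat\fa$ are $\bigwedge^*(K\otimes\C)=\bigoplus_{\Phi\subseteq\Sigma}\C e_\Phi$, and $b$ acts on $e_\Phi$ by $b^\Phi$. A nontrivial character of $U$ has no cohomology. If $U$ fixes $e_\Phi$, then $e_\Phi$ defines a closed form on $Y$. So the Leray--Serre spectral sequence of $Y\to\R^r/U$ degenerates, and $H^*(Y,\C)^\mu$ is the direct sum of the spaces $W_\Phi=H^*(U,\C)\otimes e_\Phi$ for those $e_\Phi$ which are fixed by $R^*$. On $W_\Phi$ we have $[b]^*=b^\Phi$, and $[b]_![b]^*=|N(b)|$.
\end{proof}

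\begin{proof}[Proof of Proposition~\ref{Ktheory}]
Finite generation and (i) follow from the two lemmas. Let $V^\infty_\C$ be the sum, over all ideal classes, of the $W_\Phi$ with $\Phi\ne\Sigma$. Let $V^f_\C$ be the sum of all other components.

For $\zeta\neq1$, the fixed point set $\hat\fa^\zeta$ is dual to $\fa/(1-\zeta)\fa$, and $1-\zeta$ divides $w$. Hence $[b]$ is the identity on $Y^\zeta$ if $b\equiv1\bmod w$. If moreover $N(b)>0$, then $T_{bR}=1$ on $V_\C^f$. On the other hand, $T_{bR}$ acts on $W_\emptyset$ by $|N(b)|$, and on $W_\Phi$ for $\Phi\in\cT_K$ by $b^{\bar\Phi}$. Thus $V^f_\C$ and $V_\C^\infty$ are the kernel and the image of $1-T_{(1+w)R}$. So they are defined over $\Q$ and invariant under all $T_\fb$.

Every ideal has a principal power, so the commuting operators $T_\fb$ are invertible and diagonalizable on $V^\infty_\C$. Their joint eigenvalues belong to $\cH_K$, and every type occurs. The operator $T_\fb$ shifts the grading of $M$ by ideal classes by $[\fb]$. Hence the set of joint eigenvalues is stable under multiplication by characters of the class group. This proves (ii).

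The first statement in (iii) holds because $T_{bR}=1$ on $V^f$ for totally positive $b\equiv1\bmod w$. Suppose that $\fb$ is prime to $w$ and $T_\fb=1$ on $V^f$. The grading shows that $\fb=bR$ is principal. For $\fa=R$ and $\zeta=-1$, the space $H^0(Y^\zeta,\C)^\mu$ consists of the $R^*$-invariant functions on the dual group of $R/2R$. So $b$ preserves all $R^*$-orbits in this dual group, which is a free $R/2R$-module of rank one. Hence $b$ is congruent to a unit modulo $2$, and $\fb$ is trivial in $Cl_K(2)$.
\end{proof}

\section{Reconstruction of Hecke characters}\label{sec:Hecke}

The operators $T_\fp$ themselves need not be preserved by an isomorphism of C*-algebras. We have to work with their images $(1-T_\fp)M$.

Let $\Lambda$ be the image of $M$ in $M\otimes\Q$, and put $\Lambda_\fp=(1-T_\fp)\Lambda$. The operator $1-T_\fp$ is invertible on $V^\infty$, and it vanishes on $V^f$ for every $\fp$ in the trivial ray class modulo $w\infty$. Therefore
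\begin{equation}\label{Vinfty}
 V^\infty=\bigcap_\fp\Q\Lambda_\fp,\qquad\text{and for }\fp\nmid w:\quad \Q\Lambda_\fp=V^\infty\iff\fp\text{ is trivial in }C_K.
\end{equation}
Put $\Lambda^\infty=\Lambda\cap V^\infty$. Choose an integer $d\geq1$ such that the projection along $V^f$ maps $\Lambda$ into $d^{-1}\Lambda^\infty$. Then for all $\fp$,
\begin{equation}\label{sandwich}
 (1-T_\fp)\Lambda^\infty\subseteq\Lambda_\fp\cap V^\infty\subseteq d^{-1}(1-T_\fp)\Lambda^\infty .
\end{equation}

Now fix a stable isomorphism between $A_K$ and $A_L$, and use it to identify their K-groups. Then $\Lambda_\fp=\Lambda_{\fp'}$. By \eqref{Vinfty}, the spaces $V^\infty$ and the lattices $\Lambda^\infty$ for $K$ and $L$ agree. We take $d$ so that \eqref{sandwich} holds for both fields. Let $E\subseteq\C$ be a finite Galois extension of $\Q$ containing the conjugates of $K$ and $L$ and all values of the characters in $\cH_K$ and $\cH_L$. From now on, $V_\chi$ denotes the eigenspace in $V^\infty\otimes E$.

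\begin{lemma}\label{support}
Let $\ell$ be a sufficiently large prime which splits completely in $E$, and let $\lambda\mid\ell$ be a prime of $E$. For distinct $\chi_1,\chi_2\in\cH_K$, there is a prime $\fp$ with $\chi_1(\fp)\not\equiv1$ and $\chi_2(\fp)\equiv1$ modulo $\lambda$.
\end{lemma}

\begin{proof}
Reduction modulo $\lambda$ turns $\chi_i$ into a character $\tilde\chi_i$ of the ray class group modulo $\ell\infty$, with values in $\F_\ell^\times$. Every ray class contains a prime. So if there is no $\fp$ as claimed, then $\ker\tilde\chi_2\subseteq\ker\tilde\chi_1$, and $\tilde\chi_1=\tilde\chi_2^{\,m}$ for some $m$.

Let $\Phi_i\neq\emptyset$ be the type of $\chi_i$. For totally positive $b\in R$ prime to $\ell$, we have $\tilde\chi_i(bR)=b^{\Phi_i}\bmod\lambda$, and $(\sigma(b)\bmod\lambda)_{\sigma}$ runs through all of $(\F_\ell^\times)^{\Sigma_K}$. Comparing the exponents of some $\sigma\in\Phi_1$ gives $m\equiv1\bmod(\ell-1)$. Hence $\tilde\chi_1=\tilde\chi_2$. Since $\chi_1\neq\chi_2$, this is possible for only finitely many $\lambda$.
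\end{proof}

\begin{lemma}\label{eigenspaces}
There is a Galois equivariant bijection $\cH_K\to\cH_L$, $\chi\mapsto\chi'$, such that $V_\chi=V_{\chi'}$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of integers of $E$ with a sufficiently divisible multiple of $d$ inverted. Then $\Lambda^\infty\otimes\cO$ is the direct sum of its intersections $\Lambda_\chi$ with the $V_\chi$, $\chi\in\cH_K$. The same holds for $\cH_L$. By \eqref{sandwich}, $1-T_\fp$ and $1-T_{\fp'}$ have the same image in $\Lambda^\infty\otimes\cO$.

Take a prime $\lambda$ of $\cO$ for which Lemma~\ref{support} applies to both fields. Let $W$ and $W_\chi$ be the reductions of $\Lambda^\infty\otimes\cO$ and $\Lambda_\chi$ modulo $\lambda$. Then
\[
 (1-T_\fp)W=\bigoplus_{\chi(\fp)\not\equiv1}W_\chi .
\]
Consider all intersections of subspaces of this form, including the empty intersection $W$. Each of them is a sum of some of the $W_\chi$. By Lemma~\ref{support}, each single $W_\chi$ occurs. So the $W_\chi$ are precisely the minimal nonzero intersections. This description is the same for $K$ and $L$, so there is a bijection $\chi\mapsto\chi'$ with $W_\chi=W_{\chi'}$.

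One and the same bijection works for infinitely many $\lambda$. For this bijection and $\eta\in\cH_L\setminus\{\chi'\}$, the projection $\Lambda_\chi\to\Lambda_\eta$ vanishes modulo infinitely many primes, so it is zero. Thus $V_\chi\subseteq V_{\chi'}$, and equality follows by symmetry. Finally, $\gamma\in\Gal(E/\Q)$ maps $V_\chi$ onto $V_{\gamma\chi}$, which gives equivariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hecke}\,{\rm(i)}]
Fix $\chi\in\cH_K$, and let $k$ and $k'$ be the weights of $\chi$ and $\chi'$. Write $q=N(\fp)$, $q'=N(\fp')$ and
\[
 u_\fp=\frac{1-\chi(\fp)}{1-\chi'(\fp')} .
\]
This is an eigenvalue of $(1-T_{\fp'})^{-1}(1-T_\fp)$ on $V^\infty$. By \eqref{sandwich}, this operator and its inverse map $\Lambda^\infty$ into $d^{-1}\Lambda^\infty$. So $du_\fp$ and $du_\fp^{-1}$ are algebraic integers, and $|N_{E/\Q}(u_\fp)|\asymp1$. All conjugates of $u_\fp$ have absolute value $\asymp q^{k/2}/q'^{\,k'/2}$. It follows that $q^k\asymp q'^{\,k'}$, and that the conjugates of $u_\fp$ are bounded. Hence \emph{$u_\fp$ takes only finitely many values}.

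The ratio $k/k'$ is the limit of $\log q'/\log q$, so it is independent of $\chi$. Taking first $\chi$ and then $\chi'$ of weight two shows that it is $1$. Thus weights are preserved and $q\asymp q'$. In particular, $\fp\mapsto\fp'$ and its inverse preserve sets of natural density zero.

Suppose $k=2$. Then $\chi(\fp)=\zeta q$ and $\chi'(\fp')=\zeta'q'$ for roots of unity $\zeta,\zeta'\in E$. If $u_\fp\ne1$, then $q'=aq+b$, where $(a,b)$ belongs to a finite set of pairs of nonzero numbers. A pair which admits two solutions is rational. By Brun's sieve \cite[Chapter~2]{HR}, the number of prime powers $q\le x$ for which $aq+b$ is a prime power is $O(x/\log^2x)$. Therefore, outside a set of density zero, $\chi(\fp)=\chi'(\fp')$ and hence $q=q'$.

Suppose $k=1$, and put $\alpha=\chi(\fp)$, $\beta=\chi'(\fp')$. We may assume that $q=q'$, so that $|\alpha|=|\beta|=q^{1/2}$. Then $|u_\fp|\to1$, and therefore $|u_\fp|=1$ for large $q$. Now $|\alpha|=|\beta|$ and $|1-\alpha|=|1-\beta|$ force $\beta\in\{\alpha,\bar\alpha\}$. Along the primes with $\beta=\bar\alpha$, we have $\alpha/\bar\alpha-u_\fp\to0$, so $\alpha/\bar\alpha$ approaches a finite set. But no nonzero power of the unitary Hecke character $\chi/\bar\chi$ has the form $N^{it}$. By Hecke's theorem \cite[Chapter~XV]{Lang}, its values at primes are equidistributed on the circle. So the primes with $\beta\ne\alpha$ have density zero.

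We conclude that for a set of rational primes $\ell$ of density one, $\fp\mapsto\fp'$ is a bijection between the primes of norm $\ell$ in $K$ and in $L$, with $\chi(\fp)=\chi'(\fp')$. The $\lambda$-adic characters attached to $\chi$ and $\chi'$ \cite[Chapter~II]{Serre} induce semisimple representations of the absolute Galois group of $\Q$. These have the same Frobenius traces at such $\ell$, so they are isomorphic by Chebotarev's theorem. Varying $\lambda$ shows that all Euler factors of the two L-functions agree.
\end{proof}

The last paragraph also shows that $K$ and $L$ are arithmetically equivalent. So they have the same degree and the same Galois closure \cite{Per}.

\section{Reconstruction of fields from characters of weight one}

We keep the notation of \S\ref{sec:Hecke}.

\begin{proof}[Proof of Theorem~\ref{Hecke}\,{\rm(ii)}]
Let $\cH^1$ be the set of characters of weight one in $\cH_K$, and write $\Phi(\chi)$ for the type of $\chi$. For $\sigma\in\Sigma_K$ and $\sigma'\in\Sigma_L$, put
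\[
 s_K(\sigma)=\{\chi\in\cH^1:\sigma\in\Phi(\chi)\},\qquad s_L(\sigma')=\{\chi\in\cH^1:\sigma'\in\Phi(\chi')\}.
\]
These maps are Galois equivariant. By the definition of $K^\flat$ and $L^\flat$, they induce injections of $\Sigma_{K^\flat}$ and $\Sigma_{L^\flat}$ into the power set of $\cH^1$. Each image is a single Galois orbit.

Consider a prime $\fp$ with $N(\fp)=N(\fp')=\ell$ and $\chi(\fp)=\chi'(\fp')$ for all $\chi$, where $\ell$ is a prime unramified in $E$. Such primes have density one. Choose a prime $\fP\mid\ell$ of $E$. There are unique embeddings $\sigma$ and $\sigma'$ with $\sigma^{-1}(\fP)=\fp$ and $\sigma'^{-1}(\fP)=\fp'$. The ideal generated by $\chi(\fp)$ in $E$ is $\prod_{\rho\in\Phi(\chi)}\rho(\fp)$, as we see by raising $\fp$ to a principal power. Hence $\fP$ divides $\chi(\fp)$ if and only if $\sigma\in\Phi(\chi)$. The same holds for $L$, so
\begin{equation}\label{match}
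 s_K(\sigma)=s_L(\sigma').
\end{equation}
Thus the two orbits coincide, and we obtain an equivariant bijection $\Sigma_{K^\flat}\to\Sigma_{L^\flat}$. By Galois theory, it is given by composition with $\tau^{-1}$ for an isomorphism $\tau:K^\flat\to L^\flat$. For every $\fp$ as above, \eqref{match} says that $\sigma'\circ\tau=\sigma|_{K^\flat}$. This gives $\tau(\fp\cap K^\flat)=\fp'\cap L^\flat$.

Two such isomorphisms differ by an automorphism of $K^\flat$ which fixes a prime lying over a completely split rational prime. Such an automorphism is trivial.
\end{proof}

\begin{lemma}\label{separate}
If $K$ is a CM field satisfying condition {\rm(a)}, then $K^\flat=K$.
\end{lemma}

\begin{proof}
Let $R_+^*$ be the unit group of $K_+$. The map $u\mapsto u/\bar u$ embeds $R^*/R_+^*$ into $\mu$. So this group is cyclic of order $m\le w_K$. Let $u_0$ be a generator. Then $\xi=u_0/\bar u_0$ has order $m$.

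Let $\Phi$ be a CM type, that is, a set containing exactly one embedding from each conjugate pair. For $u\in R_+^*$, we have $u^\Phi=N_{K_+/\Q}(u)=1$. Hence $u_0^\Phi$ is an $m$-th root of unity, and $\Phi\in\cT_K$ if and only if $u_0^\Phi=1$. Replacing an element $\rho$ of $\Phi$ by $\bar\rho$ multiplies $u_0^\Phi$ by the primitive $m$-th root of unity $\rho(\xi)^{-1}$.

Given $\sigma_1\ne\sigma_2$, start with a CM type containing $\sigma_1$ and $\bar\sigma_2$. It has at least $n/2-2\ge m-1$ other elements. The subproducts of $m-1$ generators of a cyclic group of order $m$ exhaust the group, because each further generator enlarges the set of subproducts until it is everything. So by conjugating some of the other elements, we reach a member of $\cT_K$ which contains $\sigma_1$ but not $\sigma_2$.
\end{proof}

In case (a), we thus have $K=K^\flat\cong L^\flat\subseteq L$. Since $K$ and $L$ have the same degree, $L^\flat=L$. This completes the proof of Theorem~\ref{Hecke}, and of Theorem~\ref{main} in case (a).

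\section{Reconstruction of CM fields from ray class groups}

If $K_+$ has a unit of norm $-1$, then $\cT_K$ is empty. In cases (b) and (c) we therefore use the part $V^f$ of K-theory. Throughout this section, $K$ is a CM field of degree $n$, and we assume that $A_K$ and $A_L$ are stably isomorphic but $K\not\cong L$.

Let $N\subseteq\C$ be the common Galois closure. It is a CM field, so complex conjugation $c$ is central in $\Gal(N/\Q)$. We identify characters of finite order of idele class groups and of Galois groups. Restriction to a larger field then corresponds to composition with the norm. Let $X$ be the character group of $Cl_K(2)$.

\begin{proposition}\label{subfield}
There is a subfield $K_0\subsetneq K$ such that
\[
 X_0=\{\psi\in X:\ \psi|_N\text{ is invariant under }\Gal(N/K_0)\}
\]
has index at most $n$ in $X$.
\end{proposition}

\begin{proof}
For a rational prime $\ell$, let $n_K(\ell)$ be the number of primes of $K$ of norm $\ell$ which are trivial in $C_K$. By \eqref{Vinfty} and Theorem~\ref{Hecke}\,(i), $n_K(\ell)=n_L(\ell)$ for a set of $\ell$ of density one. For large $\ell$, the number $|C_K|\,n_K(\ell)$ is the trace of Frobenius on $\bigoplus_{\psi\in\hat C_K}\Ind_K^\Q\psi$. By Chebotarev's theorem, this representation and its analogue for $L$ have proportional characters.

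We have $X\subseteq\hat C_K$ by Proposition~\ref{Ktheory}\,(iii). Restricting the two representations to $N$, we see that for each $\psi\in X$ there is an embedding $j:L\to N$ such that $\psi|_N$ is the restriction of a character of $j(L)$. Then $\psi|_N$ is invariant under $\Gal(N/K)$ and $\Gal(N/j(L))$, hence under $\Gal(N/K\cap j(L))$. So $X$ is the union of $n$ subgroups, one for each $j$, and one of them has index at most $n$. For this $j$, put $K_0=K\cap j(L)$. It is a proper subfield since $K\not\cong L$.
\end{proof}

We need one more piece of notation. For a subfield $F\subseteq N$, let $\rho_F$ be the part of $\Q[\Sigma_F]$ on which $c$ acts by $-1$. It is zero if $F$ is totally real. If $F$ is a CM field and $F_0\subsetneq F$, let $\rho_{F/F_0}$ be the kernel of the surjection $\rho_F\to\rho_{F_0}$. It is spanned by the vectors $(1-c)(\sigma-\sigma')$, where $\sigma$ and $\sigma'$ agree on $F_0$. Its dimension is at least $[F:\Q]/4$.

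\begin{lemma}\label{faithful}
If $\gamma\in\Gal(N/\Q)$ acts trivially on $\rho_{F/F_0}$, then $\gamma^2$ acts trivially on $\Sigma_F$. Unless $F_0$ is a CM subfield of index two, $\gamma$ itself acts trivially on $\Sigma_F$.
\end{lemma}

\begin{proof}
If $F_0$ is totally real, then $\gamma$ fixes all $\sigma-c\sigma$, and the claim is clear. Otherwise, $\gamma$ preserves the set $\{\sigma,c\sigma'\}$ whenever $\sigma\ne\sigma'$ agree on $F_0$. So $\gamma^2\sigma=\sigma$. If $[F:F_0]\ge3$, there are two choices for $\sigma'$, and $\gamma\sigma=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(b)}]
Assume that $d_K$ is odd, so that $2$ is unramified in $N$. We show that $n$ is bounded. Put $\Delta=\Gal(N/K_0)$ and $\rho=\rho_{K/K_0}$. Let $Z\subseteq Cl_K(2)$ be the annihilator of $X_0$. Then $|Z|\le n$, and $Z$ contains the class of $N_{N/K}(\delta y/y)$ for every finite idele $y$ of $N$ and every $\delta\in\Delta$. Fix a prime $\fP\mid2$ of $N$. Let $\Fr$ be its Frobenius, $f$ the order of $\Fr$, and $s$ the rank of $\Fr-1$ on $\rho$.

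\emph{Step 1: $s=O(\log n)$ and $f=o(n)$.} For $F\subseteq N$, let $O_F$ be the unit group of $\cO_F/2\cO_F$. It has odd order, so it splits into a plus and a minus part under $c$. As $2$ is unramified, the norm maps between these groups are surjective. By Hilbert's Theorem 90 and Shapiro's lemma, the kernel of $O_N\to O_{K_0}$ is generated by the elements $\delta y/y$. Hence $P=\ker(O_K\to O_{K_0})$ maps into $Z$.

Suppose that $t\in P^-$ is trivial in $Cl_K(2)$. Then $t$ is the image of a unit $u$, and $t^2$ is the image of the root of unity $u/\bar u$. Since $\varphi(w_K)\le n$, this gives $|P^-|\le nw_K\le2n^3$.

On the other hand, $|O_F|=\det(2-\Fr\mid\Q[\Sigma_F])$, and the $c$-invariants of $O_F$ form the corresponding group for the maximal real subfield of $F$. Therefore $|P^-|=\det(2-\Fr\mid\rho)$. The value at $2$ of the $m$-th cyclotomic polynomial is $1$ for $m=1$. For $m\ge2$ it is at least $\max(3,2^{\varphi(m)-2})\ge2^{\varphi(m)/3}$. So $2^{s/3}\le2n^3$, and $s=O(\log n)$. An element of finite order in $GL_s(\Q)$ has order at most $\exp(O(\sqrt{s\log s}))$, see \cite{LN}. By Lemma~\ref{faithful}, $f$ is at most twice the order of $\Fr$ on $\rho$. Hence $f=o(n)$.

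\emph{Step 2: a short relation.} Let $x$ be the idele of $N$ with entry $2$ at $\fP$ and $1$ elsewhere. For $\sigma\in\Sigma_K$, choose $\gamma\in\Gal(N/\Q)$ extending $\sigma$ and put $a_\sigma=N_{N/K}(\gamma^{-1}x)$. This idele has a power of $2$ as its entry at $\sigma^{-1}(\fP)$, and $1$ elsewhere. Its ideal has norm $2^f$, and $ca_\sigma=a_{c\sigma}$. If $\sigma$ and $\sigma'$ agree on $K_0$, then the class of $a_\sigma/a_{\sigma'}$ lies in $Z$.

The map $\sigma\mapsto\operatorname{div}(a_\sigma)$ identifies the $\Fr$-coinvariants of $\Q[\Sigma_K]$ with the $\Q$-span of the primes of $K$ above $2$. So the image of $\rho$ has dimension $k\ge n/4-s$. Choose ideles $b_1,\dots,b_k$ of the form $a_\sigma/a_{\sigma'}$, with $\sigma=\sigma'$ on $K_0$, such that the divisors of the $b_i/cb_i$ are linearly independent. For large $n$ we have $\binom k2>n\ge|Z|$. Then two of the products $b_ib_j$, $i<j$, have the same class. Their quotient $a$ is trivial in $Cl_K(2)$, and $a/ca$ has nonzero divisor.

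\emph{Step 3: the product formula.} There is $\pi\in K^\times$ such that $\pi/a$ is a unit at all finite places and congruent to $1$ modulo $2$. Put $\alpha=\pi/\bar\pi$. Its divisor is that of $a/ca$, so $\alpha^2\neq1$. The numerator and the denominator of $\alpha R$ are supported above $2$ and have norm at most $2^{8f}$. So the primes dividing them have total residue degree at most $16f$. At all other primes above $2$, the entry of $a/ca$ is $1$. There we have $\alpha\equiv1\bmod2$, and thus $\alpha^2\equiv1\bmod4$. All conjugates of $\alpha$ have absolute value one. Therefore
\[
 2^n\ge|N_{K/\Q}(\alpha^2-1)|\ge4^{\,n-16f}\cdot2^{-16f},
\]
that is, $n\le48f$. By Step 1, this is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(c)}]
Let $F\subseteq K$ be a CM subfield which has no CM subfield of index two and is not contained in $K_0$. It suffices to bound $d_F$ in terms of $n$, since the subfields in (c) cannot all lie in $K_0$. Implied constants depend only on $n$ and on an arbitrary $\varepsilon>0$. Put $F_0=F\cap K_0\subsetneq F$.

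For $H\in\{F,F_0\}$, let $Y_H$ be the group of characters $\psi$ of $Cl_H$ with $\psi^c=\psi^{-1}$. If $H$ is totally real, then $|Y_H|=|Cl_H[2]|$. If $H$ is a CM field, then $(1+c)Cl_H$ is the image of $Cl_{H_+}$. So $h_H^-\le|Y_H|\le2h_H^-$, where $h_H^-$ is the relative class number \cite[Theorems~10.1 and~10.3]{Wa}. Let $\mathfrak f_H=d_H/d_{H_+}$, which is the Artin conductor of $\rho_H$. The class number formula and the Brauer--Siegel theorem \cite[Chapter~XVI]{Lang} give
\begin{equation}\label{BS}
 \mathfrak f_H^{1/2}d_H^{-\varepsilon}\ll|Y_H|\ll\mathfrak f_H^{1/2}d_H^{\,\varepsilon}\qquad\text{if $H$ is a CM field.}
\end{equation}

We claim that
\begin{equation}\label{descent}
 |Y_F|\ll d_F^{\,\varepsilon}\,|Y_{F_0}| .
\end{equation}
The characters $\psi\in Y_F$ with $\psi|_K\in X_0$ form a subgroup of index at most $n$. For these, $\psi|_N$ is invariant under $\Gal(N/F)$ and $\Gal(N/K_0)$, hence under $\Gal(N/F_0)$. The obstruction to extending $\psi|_N$ to a character $\psi_0$ of $F_0$ lies in $H^2(\Gal(N/F_0),\Q/\Z)$, which has bounded order. So the group of pairs $(\psi,\psi_0)$ with $\psi\in Y_F$ and $\psi_0|_N=\psi|_N$ has order $\gg|Y_F|$.

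For such a pair, the characters $\psi_0|_F\cdot\psi^{-1}$ and $\psi_0\psi_0^c$ are trivial on $N$. So both are trivial on a subgroup of pairs of bounded index. We obtain a group of $\gg|Y_F|$ characters $\psi_0$ of $F_0$ such that $\psi_0^c=\psi_0^{-1}$ and $\psi_0|_F$ is unramified. Such a $\psi_0$ can ramify only at places which ramify in $F$. At each of these places, there are at most $n$ possibilities for its restriction to the inertia group. Let $\omega(d_F)$ be the number of prime factors of $d_F$. The everywhere unramified $\psi_0$ then form a subgroup of index at most $n^{n(\omega(d_F)+1)}\ll d_F^{\,\varepsilon}$. They lie in $Y_{F_0}$, which proves \eqref{descent}.

Suppose that $F_0$ is totally real. By \cite[Theorem~1.1]{BSTTTZ}, or by genus theory in degree at most two, $|Cl_{F_0}[2]|\ll d_{F_0}^{1/2-\eta}$ for some $\eta=\eta(n)\in(0,1/2)$. We have $d_{F_0}\le d_{F_+}\le d_F^{1/2}\le\mathfrak f_F$. So \eqref{BS} and \eqref{descent} give $d_F^{\eta/2}\le\mathfrak f_F^{\,\eta}\ll d_F^{2\varepsilon}$. Hence $d_F$ is bounded.

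Suppose that $F_0$ is a CM field. Then \eqref{BS} and \eqref{descent} show that the Artin conductor $\mathfrak f_F/\mathfrak f_{F_0}$ of $\rho_{F/F_0}$ is $\ll d_F^{6\varepsilon}$. By Lemma~\ref{faithful}, this conductor is divisible by every prime which ramifies in $F$. The exponent of a prime $p$ in $d_F$ is less than $n$ if $p>n$, and it is bounded in terms of $n$ in any case. So the conductor is $\gg d_F^{1/n}$, and again $d_F$ is bounded.
\end{proof}

\begin{remark}\label{rem:gen}
If a CM field $F$ has a CM subfield $F_0$ of index two, then $F=F_0F_+$ is biquadratic over $(F_0)_+$. The third intermediate field $F_1$ is a CM field, and $F=F_0F_1$. By induction, every CM field is generated by CM subfields which have no CM subfield of index two. This justifies the comment on condition (c) in the introduction.
\end{remark}

\section{Interpretation in terms of dynamical systems, and examples}\label{sec:DS}

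In \cite{Li2}, the action $K\rtimes K^\times\curvearrowright\Omega(K)$ is studied up to continuous orbit equivalence. This amounts to studying its crossed product together with the subalgebra $C_0(\Omega(K))$. As $A_K$ is a full corner of the crossed product, Theorem~\ref{main} shows that the subalgebra can be dropped for our fields.

\begin{corollary}
Let $K$ be as in Theorem~\ref{main}, and let $L$ be any number field. If $C_0(\Omega(K))\rtimes(K\rtimes K^\times)$ and $C_0(\Omega(L))\rtimes(L\rtimes L^\times)$ are Morita equivalent, then $K\cong L$. In particular, the two dynamical systems are then conjugate.
\end{corollary}

Finally, we give examples in which the zeta function is not enough. There are totally real Galois extensions of $\Q$ with group $GL_3(\F_2)$, see \cite{KM}. Such an extension contains two arithmetically equivalent, non-isomorphic fields $F$ and $F'$ of degree seven \cite{Per}. For every abelian number field $k$, the fields $K=Fk$ and $L=F'k$ are again arithmetically equivalent and non-isomorphic.

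Take $k=\Q(\sqrt3,\sqrt{-d})$ with $d\ge1$. Then $K$ has degree $28$, and $w_K=w_k\le12$. All units of $\Q(\sqrt3)$ have norm $1$, so the same holds for $K_+=F(\sqrt3)$. By case (a), $A_K$ and $A_L$ are not stably isomorphic, for any $d$.

Take $k=\Q(\sqrt{-d})$ instead. Then $K$ has degree $14$, and $-1$ is a unit of norm $-1$ in $K_+=F$, so there are no characters of weight one. Nevertheless, by case (c), $A_K$ and $A_L$ are not stably isomorphic for all but finitely many squarefree $d$.

\end{document}
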